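# From runs to grammars: repetitive trees without decompression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a labeled tree with $n$ nodes whose XBWT has $r$ runs is generated by a tree grammar of size $O(r\log(2n/r))$. This size is optimal in the worst case, and the grammar can be computed from the runs in deterministic $O(r\log n)$ time. In the same time we build a structure of $O(r\log(2n/r))$ words that answers the usual navigational queries in $O(\log n)$ time. This answers the question of Gańczorz (2018) on data structures bounded by XBWT runs, and removes the $2n$-bit term from Prezza's index for tries.

The results hold for runs under any numbering of the nodes. The least number of runs over all numberings is within a logarithmic factor of the size of the smallest grammar.

To our knowledge, the running time is new already for strings. We convert a run-length BWT with $r$ runs, or a bidirectional macro scheme with $r$ phrases, into a grammar in $O(r\log n)$ time. Earlier bounds were at least linear in $n$ or quadratic in $r$. Lastly, we solve any system of $k$ substring equations in $k\log^{O(1)}n$ time.

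## 1 Introduction

Labeled trees, such as XML documents and tries, are usually compressed in one of two ways. Statistical methods predict a node from its context. Ferragina et al. [FLMM] introduced the $k$-th order entropy of a tree and the XBWT, a tree version of the Burrows–Wheeler transform. Gańczorz [Gań] reached this entropy with constant-time navigation, and further entropy bounds followed [HLS, MNSW]. Dictionary methods instead share repeated parts of the tree. They include tree grammars [JL], top dags [BGLW] and LZ77 for trees [GJ].

Entropy does not capture long repetitions. For this reason Gańczorz [Gań, Appendix A] asked how the measures of repetitiveness for trees are related. He proposed counting runs in the XBWT, and asked for a version of this count that reflects the tree shape and for a data structure bounded by it. Prezza [Pre] later defined such a count $r$ for tries and gave an index of $O(r\log n)+2n+o(n)$ bits. This index stores the shape explicitly, so its size is linear in $n$ however small $r$ is.

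More is known for strings. A string with $r$ runs in its BWT has a suffix tree in $O(r\log(n/r))$ words [GNP]. A string with a bidirectional macro scheme [SS] of $b$ phrases has a run-length grammar of size $O(b\log(n/b))$ [NOP]. Both constructions go through the whole text. Kempa and Kociumaka [KK] convert LZ77 into the run-length BWT in time near-linear in the compressed size, whereas the conversions in the opposite direction [PP, NT] take $\Omega(n)$ time.

The closest algorithms that avoid decompression come from topology. Erickson and Nayyeri [EN] trace a compressed curve and produce a grammar for it. This applies to exchanges of integer intervals [Epp], and so to the BWT, with a bound of $O(r^2\log n)$. Agol, Hass and Thurston [AHT] count the orbits of $k$ interval identifications in $O(k^2\log n)$ iterations. Identifications that preserve orientation are substring equations, which can also be solved in $O(n+k)$ time [GKRRW].

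**Our contribution.** We define runs for an arbitrary numbering of the nodes, and contract a forest by deleting whole runs at once. Such deletions cut the remaining runs into pieces. Our main observation is that a round creates at most $r$ new runs, where $r$ is the *initial* number of runs.

This gives a tree grammar of worst-case optimal size in $O(r\log n)$ time (Theorem 6), and a navigable representation of the same size (Theorem 8). Reading the same contraction along the numbering turns a macro scheme into a grammar (Theorem 9). A different method handles graphs with cycles, that is, arbitrary substring equations (Theorem 11).

The contraction combines tree contraction [MR, JL] with the induction of interval exchanges [Rau, EN]. Its analysis borrows from dynamic tree contraction [ABHVW] the idea that the affected nodes form few connected sets. Comparing a node with its successor in BWT order is also central in [GNP, Pre].

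## 2 Definitions

We use a word RAM with $\Theta(\log n)$-bit words and integer division. A label fits in a word. Logarithms are binary.

### 2.1 Trees and grammars

In a *binary forest* each node has at most two ordered children, and its label determines its degree. A string is a path. We identify an arbitrary ordered labeled forest with its first-child/next-sibling encoding. Two bits added to each label tell which pointers are present, and roots are not treated as siblings.

A *pattern* is a nonempty binary tree in which some children are replaced by holes. A *grammar* is an acyclic set of rules, one per nonterminal, of two kinds:

- $X\to a$ generates one node labeled $a$, all of whose children are holes;
- $X\to Y\circ_i Z$ puts the pattern of $Z$ into the $i$-th hole of the pattern of $Y$.

Its *size* is the number of rules, and $g(\mathcal T)$ is the least size of a grammar generating $\mathcal T$. This is a normal form of linear straight-line tree grammars. For strings it gives straight-line programs.

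### 2.2 Runs

**Definition 1.** Let $F$ be a binary forest whose nodes are distinct integers. A *run* is an interval $I$ of nodes with a common label, of degree $d$, together with *offsets* $c_1,\dots,c_d$ such that the $i$-th child of every $x\in I$ is $x+c_i$. A *run description* is a partition of the nodes into runs. By $\rho(\mathcal T)$ we denote the least number of runs over all numberings of $\mathcal T$ by $1,\dots,n$.

A run takes $O(1)$ words. The *child intervals* $I+c_i$ are pairwise disjoint, since a node has at most one parent. Input forests are numbered by $1,\dots,n$.

**Runs in the XBWT.** The XBWT [FLMM] sorts the nodes by the labels on the path from the parent up to the root, with ties broken by preorder. For each node it records the label, whether the node is a leaf, and whether it is a last child. We count maximal blocks of equal records.

For tries there is a second count [Pre]. Sort the nodes colexicographically by the words they spell. An *$a$-run* is a maximal interval of nodes that have an $a$-child, and we count these over all letters $a$. Our results hold for both counts.

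**Parent descriptions.** A *parent description* of a forest on $1,\dots,n$ is a partition into intervals. On each interval the label is constant, and the parent map is either undefined or a translation. Siblings are ordered by number.

**Lemma 2.** *A run description with $O(r)$ runs can be computed in $O(r\log 2r)$ time from each of the following:*

1. *a parent description with $r$ intervals;*
2. *a run-length XBWT with $r$ runs, under either count;*
3. *a run-length BWT, with $r$ runs, of a string ending with a unique terminator.*

*Moreover, $\rho(\mathcal T)\le 2g(\mathcal T)$ for every tree $\mathcal T$.*

## 3 Run contraction

We first cut the runs at the ends of all child intervals, so that each run contains only roots or only non-roots. This multiplies their number by at most five. In the description and analysis of the contraction, $F_0$ is the input forest and $r$ is the number of runs after this step.

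**Chains.** Let $I$ be a run of degree one with offset $c$. Then $c\neq0$, and $I$ splits into maximal *chains*
$$v,\ v+c,\ \dots,\ v+(q-1)c .$$
We call $v$ the *entry* of the chain.

If $|c|\ge|I|$, every node is an entry and $q=1$. Otherwise the entries are the first $c$ nodes of $I$ (for $c>0$) or the last $|c|$ nodes (for $c<0$). In that case $q$ is $\lfloor|I|/|c|\rfloor$ or $\lceil|I|/|c|\rceil$, and each value is taken on an interval of entries. In a run of degree zero every node is an entry, with $q=1$.

Thus a run of degree at most one has at most two *entry intervals*, and $q$ is constant on each. A run of degree one is *long* if $|I|>64|c|$.

**A round.** A family $\mathcal D$ of non-root runs of degree at most one is *independent* if no node of one member has its child in another member. A *round* deletes all nodes of such a family.

By independence, the parent $y$ of a deleted entry $v$ survives. If the run of $v$ has degree zero, $y$ loses this child. Otherwise the child is replaced by $v+qc$, which also survives.

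Give each old edge $(y,v)$ leaving a surviving node a *type*. The type is $\bot$ if $v$ survives, and $(I,q)$ if $v$ is the entry of a chain of length $q$ in $I\in\mathcal D$. Cut a surviving run between $y$ and $y+1$ exactly when, for some $i$, their $i$-th edges have different types. The resulting *pieces* have constant degree and offsets. With a fresh label for each, they form a run description of the new forest.

**Lemma 3.** *In any sequence of rounds the following hold:*

- (C1) *a round that deletes $\mathcal D$ from $N$ runs leaves at most $N-|\mathcal D|+r$ runs;*
- (C2) *there are always at most $r$ runs of roots;*
- (C3) *there are always at most $2r$ long runs;*
- (C4) *there are always at most $6r$ runs of degree two.*

The idea is to mark the last node of every run. The marked nodes form at most $r$ connected sets in the forest, and a new mark can appear only directly above such a set.

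Large independent families are easy to find.

**Lemma 4.** *Any family of non-root runs of degree at most one can be partitioned into four independent families. Suppose that the $N$ current runs and their child intervals are given in sorted order. Then $O(N)$ time suffices to find the partition, perform a round, and produce both sorted lists for the next round.*

## 4 Size estimation

We need to reduce both the number of runs and the number of nodes. Deleting a long run costs about $\log(|I|/|c|)$ grammar rules, so we postpone it until $|c|$ is large compared with what remains.

Define the *weight* of a run as $0$ for a run of roots, $64|c|$ for a long run, and $|I|$ otherwise. Round $j=0,1,\dots$ turns $F_j$ into $F_{j+1}$. Let $W_j$ be the total weight in $F_j$. The *candidates* of a round are the non-root runs of degree at most one, restricted as follows.

- For even $j$, exclude all long runs. Partition the candidates by Lemma 4 and delete the family with the most runs.
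- For odd $j$, exclude the long runs of weight less than $W_j/(8r)$. Partition the candidates by Lemma 4 and delete the heaviest family.

We stop when only roots remain. A run is *finished* if it consists of childless roots.

**Lemma 5.** *There are $O(\log n)$ rounds, and every $F_j$ has at most $17r$ runs. Both of the following quantities are $O(r\log(2n/r))$:*

1. *the number of unfinished runs, summed over all $F_j$;*
2. *the sum of $\log(|I|/|c|)$ over all deleted long runs.*

Recording the rounds as rules gives the main result.

**Theorem 6.** *Given a run description with $r$ runs of an $n$-node tree, we can compute a grammar for it, of size $O(r\log(2n/r))$ and depth $O(\log n)$, in deterministic $O(r\log n)$ time. In particular,*
$$\tfrac12\rho(\mathcal T)\ \le\ g(\mathcal T)\ =\ O\!\left(\rho(\mathcal T)\log\frac{2n}{\rho(\mathcal T)}\right).$$

By Lemma 2, the input may be a run-length XBWT. By the translations of Gascón et al. [GLMRS], the size bound also holds for forest straight-line programs. It holds for top dags with an additional factor equal to the alphabet size.

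The size bound cannot be improved, so the running time is optimal for $r\le n^{1-\varepsilon}$. For strings, the number of BWT runs is in turn at most $g\log^{O(1)}n$ [KK]. This converse fails for trees, which is why $\rho$ is the better measure.

**Lemma 7.** *Under both counts of runs:*

1. *for all $r\ge1$ and $m\ge2$ there is a tree with $rm+1$ nodes, $O(r)$ XBWT runs and $g\ge r\log m$;*
2. *there are tries with $g=O(\log n)$ and $\Omega(n)$ XBWT runs.*

## 5 Application — a data structure for repetitive trees

The Euler tour of a tree with $r$ runs is a path with $O(r)$ runs. Theorem 6 therefore gives a shallow grammar for the parenthesis sequence of the tree, on which standard navigation [NS] works. The record of the contraction translates node numbers into positions in that sequence.

**Theorem 8.** *Given a run description with $r$ runs of an ordered labeled tree, we can build a structure of $O(r\log(2n/r))$ words in deterministic $O(r\log n)$ time. With nodes named by their numbers, it supports the following in $O(\log n)$ time: label, parent, firstchild, nextsibling, degree, child, childrank, depth, subtree-size, lca, level-ancestor, preorder-rank and preorder-select.*

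In the XBWT of a trie, the nodes reached by a path labeled with a given word form an interval [FLMM, Pre]. The interval is found by two binary searches among the runs per letter. With preorder-rank we can thus locate the $occ$ occurrences of a word of length $m$ in $O((m+occ)\log n)$ time. Queries are slower than in [Pre], but the space has no term linear in $n$.

## 6 Application — converting compressed strings

The *root string* of a forest on $1,\dots,n$ has at position $x$ the label of the root of the tree containing $x$.

**Theorem 9.** *Given a run description of a forest with $r$ runs, we can compute a grammar of size $O(r\log(2n/r))$ for its root string in deterministic $O(r\log n)$ time.*

A *bidirectional macro scheme* [SS] partitions a string into phrases. Each phrase is an explicit letter or a copy of a substring located anywhere in the string. Following the copies from any position must lead to an explicit letter. Making each copied position a child of its source gives a parent description, and its root string is the encoded text. Lemma 2 and Theorems 6 and 9 now give the following.

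**Corollary 10.** *A run-length BWT with $r$ runs, or a bidirectional macro scheme with $r$ phrases, can be converted into a grammar of size $O(r\log(2n/r))$ in deterministic $O(r\log n)$ time.*

Hence every problem solvable in $g\log^{O(1)}n$ time on a grammar of size $g$ is solvable in $r\log^{O(1)}n$ time on these two formats.

## 7 Beyond forests

If the copies may form cycles, we get a system of substring equations. Its most general solution assigns a different letter to each connected component of the graph below.

**Theorem 11.** *Let $G$ be the graph on $1,\dots,n$ with edges $\{a_i+s,\ b_i+s\}$ for $1\le i\le k$ and $0\le s<m_i$. Given the triples $(a_i,b_i,m_i)$, we can count the components of $G$ in deterministic $O(k\log^6n)$ time. In the same time we can build a structure that returns an identifier of the component of a given vertex in $O(\log^3n)$ time.*

We glue the path $1\to\dots\to n$ to itself, working from the middle of each equation towards its ends. Only a sparse sample of the pairs is glued explicitly. The others are glued by folding small neighborhoods, in the manner of Stallings [Sta], and the neighborhoods are chosen by ball growing [Awe]. The periodicity lemma shows that folding never glues two different components.

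## 8 Conclusions and future work

Runs under the best numbering and tree grammars measure repetitiveness equally well, up to one logarithmic factor. Runs under any numbering can be turned into a grammar and a navigable representation without expanding the tree. Remaining questions are listed in Appendix A.

# Appendix

## A Open problems

Can the queries of Theorem 8 be answered in polylogarithmic time using only $O(r)$ words?

For trees with repeated sibling labels, one could count maximal blocks of nodes with equal lists of child labels. The child maps are then affine rather than translations, and our algorithm does not apply directly. Does Theorem 6 hold for this count?

Finally, can the time in Theorem 11 be lowered to $O(k\log n)$?

## B Additional proofs for Section 2

**Proof of Lemma 2.** In each case we express the label and child maps by $O(r)$ intervals and take their common refinement.

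*Parent descriptions.* Let $J_1,J_2,\dots$ be the images under the parent map of the non-root intervals, listed in the order of those intervals. A node $x$ has one child for each $J_i$ containing $x$, and these children are ordered by $i$.

Sweep over the endpoints of the $J_i$, keeping the set $\{i:x\in J_i\}$ in a search tree. Each of the at most $2r$ updates changes $O(1)$ adjacent pairs and possibly the first element. While the first element is unchanged, firstchild is a translation. While $i'$ directly follows $i$, nextsibling is a translation on the corresponding part of the $i$-th interval. This gives $O(r)$ intervals.

*The XBWT.* Number the nodes by their positions. The children of a node form a consecutive group, and the groups are ordered first by the label and then by the position of the parent [FLMM]. On a block of equal records, nextsibling is either undefined or $x\mapsto x+1$.

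A block of internal nodes has consecutive groups of children. So firstchild is a translation on the block, apart from a jump after each node with at least two children. There are at most $r$ such nodes, since each causes a change of record before its last child. The offsets are found by sorting the blocks by label and merging them with the run-length encoded list of group sizes.

For tries under the second count, the $a$-children of an $a$-run form an interval, in the order of their parents. Sorting the runs by letter and position gives a parent description with $r+1$ intervals.

*The BWT.* Label each row by its BWT letter, and let its child be its image under the LF mapping. The row holding the terminator gets no child. This is a path spelling the reversed text followed by the terminator, and LF is a translation on each run. A string grammar is reversed by swapping the two sides of each concatenation.

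*Grammars.* Identify a node of $\mathcal T$ with the sequence consisting of the rule $X\to a$ that creates it, followed by the pairs (rule, side) on the way up the derivation. Number the nodes in lexicographic order of these sequences.

Fix a downward path in the grammar from a nonterminal $X$ to a rule that creates a node. The nodes reached along it from all occurrences of $X$ form an interval. Their order depends only on the occurrences of $X$, not on the path.

Each occurrence of a rule $X\to Y\circ_iZ$ creates one edge, whose ends are reached by two fixed paths. So the edges created by this rule form one translation between two intervals. Thus a rule $X\to a$ contributes one interval of nodes, and any other rule contributes at most two cuts. ∎

## C Additional proofs for Section 3

**Proof of Lemma 3.** Let $F_0,F_1,\dots$ be the successive forests. Rounds preserve the ancestor relation among surviving nodes.

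Call the largest node of each run *marked*. A marked node stays marked until it is deleted. If $x$ is unmarked, then $x+1$ is in the same run, and its children are those of $x$ shifted by one.

A *top* is a marked node that is a root or has an unmarked parent. The tops correspond to the components of the subgraph induced by the marked nodes. Initially there are at most $r$ of them.

*Claim. If a round marks a new node $y$, then the forest before the round has a top $t$ such that $y$ is the nearest surviving proper ancestor of $t$, and the round deletes $t$ or $t+1$.*

Since the run of $y$ is cut after $y$, some edges $(y,v)$ and $(y+1,v+1)$ have different types. At least one of $v$ and $v+1$ is therefore deleted. If $v$ is marked, take $t=v$.

Otherwise $v$ and $v+1$ are entries of the same deleted run $I$, and their chains have different lengths. Let $c$ be the offset of $I$. Let $s\ge1$ be least such that $t=v+sc$ and $t+1$ are not both in $I$. Exactly one of them is in $I$, so $t$ is marked. Both $t-c$ and $t-c+1$ lie in $I$, so the parent $t-c$ is unmarked. All nodes strictly between $y$ and $t$ on the path lie in $I$ and are deleted. This proves the claim.

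The number of tops never increases. To see this, view a round in two steps. First, for each new mark $y$, mark the whole path from its top $t$ up to $y$. This creates no new component. Then perform the deletions, which remove the inner nodes of these paths. Splicing out a node with at most one child cannot split a component. So there are always at most $r$ tops.

*(C1).* The top $t$ determines $y$, so a round adds at most $r$ marks. It removes $|\mathcal D|$ marks.

*(C2).* Every marked root is a top.

*(C3).* Let $I$ be long. If $c>0$, the parent of $\max I$ is an unmarked node of $I$, so $\max I$ is a top. If $c<0$, then $\min I-1$ is the child of the unmarked node $\min I-1+|c|$ of $I$. It is marked, so it is a top. Each top is used at most once in each way.

*(C4).* Let $M$ be the set of nodes marked in $F_0$. Let $A$ be its closure under lowest common ancestors in $F_0$, so $|A|\le2r$. Call a node *clean* if its subtree in $F_0$ avoids $M$. By the claim, every new mark is an ancestor of an older one. So clean nodes are never marked.

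A non-clean node outside $A$ has exactly one non-clean child. Hence the non-clean nodes split into $|A|$ upward paths $x_0,x_1,\dots,x_m$ of $F_0$, with $x_0\in A$ and $x_1,\dots,x_m\notin A$. We show that in any $F_j$ such a path has at most three marked nodes of degree two.

If fewer than two of $x_1,\dots,x_m$ are present with degree two in $F_j$, we are done. Otherwise let $x_s$ and $x_u$, with $1\le s<u$, be the two lowest such nodes. It suffices to show that no $x_i$ with $i>u$ has been marked.

The clean side subtrees of $x_s$ and $x_u$ contain nodes $z$ and $z'$ of $F_j$, respectively. These are unmarked, so $z+1$ and $z'+1$ are also in $F_j$. The paths of $F_0$ from $x_u$ down to $z$ and $z'$ avoid $M$, so their shifts by one are also paths of $F_0$.

Thus $z+1$ and $z'+1$ lie below different children of $x_u+1$ in $F_0$. A node with surviving descendants below both of its original children has degree two and cannot be deleted. So both $x_u$ and $x_u+1$ are present in all of $F_0,\dots,F_j$.

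Now take the first of these rounds that marks some $y=x_i$ with $i>u$, and let $t$ be given by the claim. It is a non-clean proper descendant of $y$. By the choice of the round, $t$ is not strictly above $x_u$. It is not strictly below $x_u$, since $x_u$ survives. So $t=x_u$. But neither $x_u$ nor $x_u+1$ is deleted, a contradiction. ∎

**Proof of Lemma 4.** Join two distinct runs of the family if the child interval of one meets the other. Two families of at most $s$ disjoint intervals each have at most $2s-1$ intersecting pairs. So every nonempty subgraph has a vertex of degree at most three. Removing such vertices one by one and coloring in reverse order gives a proper coloring with four colors. Merging the two sorted lists finds the edges, so all this takes $O(N)$ time.

To perform a round, merge the list of child intervals with the list of entry intervals of $\mathcal D$. This gives the types and the $O(N)$ cuts in order. For a run of degree two, merge the cuts coming from its two child intervals. The pieces are then already sorted.

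New child intervals of type $\bot$ stay in place. Those redirected through $I\in\mathcal D$ lie inside the old child interval $I+c$, and replace it in the list. They form at most two groups, one for each value of $q$. Each group is shifted uniformly, so one more merge sorts them. ∎

## D Additional proofs for Section 4

**Proof of Lemma 5.**

*Number of runs.* By (C2)–(C4), all but at most $9r$ runs are candidates in an even round. If there are $N\le17r$ runs before it, then by (C1) there are at most
$$N-\tfrac14(N-9r)+r\le16r$$
after it. After the following odd round there are at most $17r$.

*Weight.* The pieces of a surviving run that is not long weigh no more in total than the run did.

If a long run $I$ survives, its $|I|-|c|$ nodes whose child is in $I$ have edges of type $\bot$. They stay in one piece with offset $c$, which we call the *main piece*. It weighs at most $64|c|$. The other pieces have at most $|c|$ nodes in total. So cutting increases the weight by a factor of at most $65/64$.

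Among the non-root nodes, there are at least as many leaves as nodes of degree two. Hence the runs of degree two weigh at most $W_j/2$. By (C3), the long runs excluded in an odd round weigh at most $W_j/4$. So the candidates weigh at least $W_j/4$, and the round deletes weight at least $W_j/16$.

Since $(65/64)^2\cdot(15/16)<0.97$, we get
$$W_i\le2\cdot0.99^{\,i-j}\,W_j\qquad\text{for } i\ge j. \tag{1}$$
As $W_0\le n$, there are $O(\log n)$ rounds, and
$$\sum_j\min(r,W_j)=O(r\log(2n/r)). \tag{2}$$

*Unfinished runs.* There are at most $W_j$ non-root runs in $F_j$. A child of a root that lies in a long run is one of its $|c|$ entries. So there are at most $W_j$ children of roots, and at most $W_j$ unfinished runs of roots. The first bound now follows from (2).

*Long runs.* Put
$$U_{-1}=n,\qquad U_j=\max\Big(r,\ \max_{i\ge j}W_i\Big).$$
This sequence is nonincreasing, and $U_j\le\max(r,2W_j)$ by (1).

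Call a long run of $F_b$ *new* if $b=0$ or if it is not the main piece of a long run of $F_{b-1}$. For $b\ge1$ the new long runs have at most $W_{b-1}$ nodes in total. Indeed, they come from non-root runs that were not long, or from the at most $|c|$ nodes outside a main piece.

A long run $I$ deleted in round $e$ descends, through main pieces, from a new long run $I_0\supseteq I$ of some $F_b$. Different deleted runs have disjoint such lines of descent. Since $I$ was a candidate, $64|c|\ge W_e/(8r)$. Also $|c|\ge1$, so $|c|\ge U_e/(1024r)$. Using $\log x\le x$,
$$\log\frac{|I|}{|c|}\ \le\ 10+\frac{r\,|I_0|}{U_{b-1}}+\sum_{j=b}^{e}\log\frac{U_{j-1}}{U_j}.$$

We sum the three terms over all deleted long runs.

- The constant terms are covered by the first bound of the lemma.
- For fixed $b\ge1$, the middle terms sum to at most $rW_{b-1}/U_{b-1}\le\min(r,W_{b-1})$. For $b=0$ they sum to at most $r$. So (2) bounds their total.
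- By (C3), each index $j$ occurs in at most $2r$ of the last sums. Their total telescopes to at most $2r\log(n/r)$. ∎

**Proof of Theorem 6.** Sort the runs and the child intervals, and perform the contraction. We keep a nonterminal $X_I$ for every run $I$ of $F_j$, so that replacing each node by the pattern of its run gives $F_0$. Initially each run has its own rule $X_I\to a$.

For an entry interval of a deleted run $I$, with chain length $q$, create the $q$-fold composition $X_I^q$ by repeated squaring. This takes $O(1+\log q)$ rules, which is $O(1)$ unless $I$ is long.

The nonterminal of a piece of a surviving run $J$ is obtained from $X_J$ by putting $X_I^q$ into each hole whose edge has type $(I,q)$, starting from the last hole. This takes at most two rules. At the end, the nonterminal of the root generates the tree.

Finished runs need no further rules, and by (C2) at most $r$ are ever created. So Lemma 5 bounds the size. Lemmas 4 and 5 bound the time by $O(r\log n)$.

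A downward path in the grammar spends $O(1+\log q)$ steps in the rules of one round, where $q$ is the exponent of the power it passes through, or $1$ if there is none. The size of the pattern then drops by a factor of at least $q$. Hence the depth is $O(\log n)$. ∎

**Proof of Lemma 7.** For the first part, attach to a root $r$ paths of $m$ nodes, where the $i$-th path is labeled by its own letter $a_i$. Apart from $O(1)$ nodes, each path occupies a block of equal records in the XBWT. So there are $O(r)$ runs, and likewise under the second count.

A rule $X\to Y\circ_jZ$ adds one edge, so it can join two $a_i$-paths for at most one $i$. Such a rule at most doubles the length of the longest $a_i$-path generated so far. Thus each $i$ needs at least $\log m$ rules of its own.

For the second part, take the trie of $\{0,1\}^h\cup 1\{0,1\}^{h-1}\#$. It has $\Theta(2^h)$ nodes. Its binary encoding has $O(h)$ distinct subtrees, so $g=O(h)$.

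For each $v\in\{0,1\}^{h-1}$, the node $1v$ directly follows $0v$ in colexicographic order, and only $1v$ has a $\#$-child. This gives $2^{h-1}$ runs under the second count. Under the first count, each of the $2^h-1$ nodes with two children causes a change of record. ∎

## E Additional material for Section 5

**Proof of Theorem 8.**

*The tour.* For a node $x$ create the tokens $x$, $n+x$ and $2n+x$, and give them successors as follows.

- After $x$ comes $\mathrm{firstchild}(x)$, or $n+x$ if there is none.
- After $n+x$ comes $\mathrm{nextsibling}(x)$, or $2n+x$ if there is none.
- After $2n+x$ comes $n+y$ if $x=\mathrm{firstchild}(y)$, and $2n+y$ if $x=\mathrm{nextsibling}(y)$.

This is the Euler tour of the binary encoding. It is a path on $3n$ tokens with $O(r)$ runs, given by the runs and the child intervals of the input.

Read $x$ as an opening parenthesis, $n+x$ as a closing one, and $2n+x$ as the empty word. The path then spells the parenthesis sequence of the tree. We apply Theorem 6 to it.

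*Navigation.* The *excess* of a word is the number of opening minus the number of closing parentheses. For each nonterminal store its number of parentheses, its excess, the minimum excess of a nonempty prefix, and the number of prefixes attaining this minimum. These values are computed bottom-up, in constant time per rule.

The derivation tree is now a range minimum tree of height $O(\log n)$. A range splits into $O(\log n)$ of its subtrees. A scan of these subtrees and at most one descent suffice for each of the following:

- rank and select of parentheses;
- finding the nearest position, to the left or right, with excess at most a given value;
- finding, counting and selecting the minima of the excess in a range.

Each navigational operation reduces to $O(1)$ such queries when nodes are named by their opening parentheses [NS]. The label is found by binary search in the input runs. It remains to translate between the two kinds of names.

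*From a position to a number.* Store with each initial nonterminal the offset of its run, and with every other nonterminal the sum of the values of its two parts. The number of a token is the number of the first token plus the offsets of all earlier tokens. One descent computes this sum.

*From a number to a position.* We store the unfinished runs of all rounds, which fits the space bound by Lemma 5.

For a surviving run we store the pieces that tile it. For a deleted run, the parents of its entries survive and every piece has constant edge types. So each entry interval is tiled by translates of whole runs of the next forest, and we store this tiling too.

Given a token $x$, find its run by binary search and follow it through the rounds. If its run $I$ survives, find the piece containing $x$. If $I$ is deleted, write $x=v+sc$ with $v$ an entry, using one division (for degree zero, $v=x$ and $s=0$). The tiling gives the parent $y$ of $v$ and its new run. Let $J$ be the old run of $y$. Add to a counter the number of parentheses in $X_J$, plus $s$ times that in $X_I$, and continue with $y$. When we reach the root, the counter is the number of parentheses before the original token.

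A search in a tiling of an interval of length $\ell$ by $m$ tiles takes $O(1+\log(\ell/\ell'))$ time, where $\ell'$ is the length of the tile found. To achieve this, divide the interval into $m$ equal buckets and store the first and last tile meeting each. Test those two tiles first. Any other tile meeting the bucket has length at most $\ell/m$, which pays for a binary search.

The tile found in one round has the length of the run used in the next. So these costs telescope to $O(\log n)$. ∎

## F Additional material for Section 6

**Proof of Theorem 9.** Let $S$ be the root string of $F_0$. Perform the contraction. For each run $I$ we define a nonterminal for $S[I]$ in terms of the runs of the next forest.

If $I$ survives, $S[I]$ is the concatenation of the strings of its pieces.

Suppose that $I$ is deleted. A node has the same root as its parent. As in Appendix E, each entry interval $E$ of $I$ is tiled by translates of runs of the next forest. So $S[E]$ is the concatenation of their strings. If all nodes of $I$ are entries, we are done.

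Otherwise $S[I]$ has period $|c|$. Write $|I|=q|c|+s$ with $0\le s<|c|$. For $c>0$, let $E_1$ be the first $s$ entries and $E_2$ the remaining ones. These are the entry intervals, with $E_1$ possibly empty, and
$$S[I]=\big(S[E_1]\,S[E_2]\big)^{q}\,S[E_1].$$
The case $c<0$ is symmetric.

A run of the next forest is used at most three times: once as a piece and once for each old child edge. By Lemma 5, the concatenations and powers take $O(r\log(2n/r))$ rules.

A finished run $I$ has $S[I]=a^{|I|}$ for some label $a$, which takes $O(\log2|I|)$ rules. There are at most $r$ such runs and they are disjoint. By concavity they also take $O(r\log(2n/r))$ rules. The time bound is as in Theorem 6. ∎

## G Additional material for Section 7

Let $u[x]$ be the component of $x$ in $G$, and extend $u$ arbitrarily to all integers. We maintain a directed multigraph $\Gamma$ and a homomorphism from the path $1\to\dots\to n$ that is onto its vertices and edges. Initially $\Gamma$ is this path. Distances and balls in $\Gamma$ ignore directions.

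We say that $\Gamma$ has *slack* $\ell$ if any positions $x,y$ with the same image satisfy $u[x+s]=u[y+s]$ for all $|s|\le\ell$.

**Folding.** Let $H$ be a connected subgraph with a spanning tree of depth at most $R$, rooted at $o$. Let $h(v)$ be the number of forward minus backward edges on the tree path from $o$ to $v$. Let $p\ge0$ be the greatest common divisor of the numbers $h(v)+1-h(v')$ over all edges $v\to v'$ of $H$.

To *fold* $H$, identify its vertices with equal $h$ modulo $p$, which means equal $h$ if $p=0$. Then merge the parallel edges of $H$. This turns $H$ into a directed path if $p=0$, and into a directed cycle of length $p$ otherwise.

**Lemma 12.** *Suppose that $\Gamma$ has slack $\ell\ge4R+2$. After folding vertex-disjoint subgraphs as above, it has slack $\ell-3R-1$. The difference $|E(\Gamma)|-|V(\Gamma)|$ does not increase.*

*Proof.* Each vertex $v$ has a well-defined window $\omega_v[s]=u[x+s]$ for $|s|\le\ell$, where $x$ is any preimage of $v$. Along an edge the window shifts by one. So for $v\in H$,
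$$\omega_v[s]=\omega_o[s+h(v)]\qquad\text{for }|s|\le\ell-R .$$

Put $\ell'=\ell-2R-1$. For an edge $v\to v'$ of $H$ and $|t|\le\ell'$, the equation above gives
$$\omega_o[t]=\omega_{v'}[t-h(v')]=\omega_v[t-h(v')+1]=\omega_o[t+h(v)+1-h(v')].$$
So every nonzero number $|h(v)+1-h(v')|$ is a period of $\omega_o[-\ell'..\ell']$.

These periods are at most $2R+1$, and the word has length at least $2(2R+1)$. The periodicity lemma [FW] says that a word of length at least $p_1+p_2$ with periods $p_1,p_2$ has period $\gcd(p_1,p_2)$. Hence $p$, if nonzero, is a period too. Identified vertices therefore have equal windows for $|s|\le\ell'-R$.

Finally, $|E(H)|-|V(H)|$ is at least $-1$, and at least $0$ if $p>0$. These are exactly its values after folding. ∎

**Proof of Theorem 11.** Let $\Lambda=\lceil\log n\rceil+2$. The *margin* of the pair $(a_i+s,\ b_i+s)$ is $\min(s,\ m_i-1-s)$. Identifying the images of a pair with margin at least $\ell$ preserves slack $\ell$.

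*Phases.* There is one phase for each power of two $\ell$ with $32\Lambda^2\le\ell\le n$, in decreasing order. The phase starts with slack $\ell$. We show that it ends with slack $\ell/2$, having identified all pairs with margin in $[\ell,2\ell)$.

Put $\lambda=\lfloor\ell/(32\Lambda^2)\rfloor$. In each equation the pairs in question form at most two ranges of length at most $\ell$. Sample the first pair of each range and every $\lambda$-th pair after it. Identify the images of each sampled pair, and call the resulting vertices *pending*.

A pending vertex is *served* when we fold an induced subgraph containing its ball of radius $\lambda$. Along each edge of that subgraph, $h$ increases by one modulo $p$. So if the vertex is the image of a sampled pair $(x,y)$, the fold identifies $x+s$ with $y+s$ for $0\le s\le\lambda$, whenever both positions exist. It is thus enough to serve all pending vertices.

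*One folding round.* Initially all pending vertices are *active*. Choose an active vertex $o$. Let $B_t$ be the ball of radius $2\lambda t$ around $o$, in the graph from which the subgraphs already chosen in this round have been removed.

Take the least $t\ge0$ such that, from $B_t$ to $B_{t+1}$, neither the number of active vertices nor the *volume* more than doubles. The volume is the sum of the degrees of the stored vertices in the ball; stored vertices are defined below and include all pending ones. Both quantities lie between $1$ and $2n$, so $t\le2\Lambda$.

Choose the subgraph $H$ induced by the ball of radius $2\lambda t+\lambda\le5\Lambda\lambda$. Deactivate all vertices of $B_{t+1}$. Repeat while active vertices remain, and then fold all the chosen subgraphs.

A vertex that stays active is farther than $\lambda$ from $H$, so its ball of radius $\lambda$ in $\Gamma$ remains intact. Consequently the active vertices of $B_t$ are served. They make up at least half of those deactivated, so $\Lambda$ folding rounds serve all pending vertices.

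By Lemma 12 with $R=5\Lambda\lambda$, these rounds use slack at most
$$\Lambda(3R+1)\le16\Lambda^2\lambda\le\ell/2 .$$
The hypothesis of the lemma holds throughout, because $\ell/2\ge4R+2$.

*The last step.* After all phases, only pairs with margin $O(\Lambda^2)$ remain. We sample all of them and identify them directly, which preserves slack $0$. Now every edge of $G$ has its ends identified, and no two components are identified. So the vertices of $\Gamma$ are exactly the components of $G$.

*Implementation.* There are $m=O(k\Lambda^3)$ sampled pairs in total, and all are known in advance. We store the images of their positions, the images of $1$ and $n$, and all vertices of total degree at least three. The rest of $\Gamma$ consists of directed paths between stored vertices, each kept as one edge with a length.

An explicit identification increases $|E|-|V|$ by at most one, and folding does not increase it. So $|E|-|V|<m$. All but at most two vertices have degree at least two, so the representation has size $O(m)$.

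Balls are grown by Dijkstra's algorithm. The volume of the explored ball $B_{t+1}$ is at most twice that of $B_t$, and the balls $B_t$ of one round are disjoint. So the searches take $O(m\Lambda)$ time per round.

A chosen subgraph enters a stored edge only through its ends, so each stored edge is cut into $O(1)$ parts. For each subgraph, compute $h$ at the stored vertices and the cut points, and compute $p$ by Euclid's algorithm. Sorting these points by $h$ modulo $p$ gives the new path or cycle. Then drop the vertices that need not be stored. This also takes $O(m\Lambda)$ time.

There are at most $\Lambda^2$ folding rounds, so the total time is $O(k\Lambda^6)$. The number of vertices of the final graph is read from the edge lengths.

For queries, we keep the map of every step. On each part of a stored edge it is a translation, possibly modulo $p$, and one binary search locates the image in the next representation. Following a position through all $O(\Lambda^2)$ maps takes $O(\Lambda^3)$ time. Its final image identifies its component. ∎

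## References

- [ABHVW] U. Acar, G. Blelloch, R. Harper, J. Vittes, S. L. M. Woo. Dynamizing static algorithms, with applications to dynamic trees and history independence. SODA 2004.
- [AHT] I. Agol, J. Hass, W. Thurston. The computational complexity of knot genus and spanning area. Trans. AMS, 2006.
- [Awe] B. Awerbuch. Complexity of network synchronization. J. ACM, 1985.
- [BGLW] P. Bille, I. L. Gørtz, G. Landau, O. Weimann. Tree compression with top trees. Inf. Comput., 2015.
- [EN] J. Erickson, A. Nayyeri. Tracing compressed curves in triangulated surfaces. Discrete Comput. Geom., 2013.
- [Epp] D. Eppstein. The complexity of iterated reversible computation. TheoretiCS, 2023.
- [FLMM] P. Ferragina, F. Luccio, G. Manzini, S. Muthukrishnan. Structuring labeled trees for optimal succinctness, and beyond. FOCS 2005.
- [FW] N. Fine, H. Wilf. Uniqueness theorems for periodic functions. Proc. AMS, 1965.
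- [Gań] M. Gańczorz. Using statistical encoding to achieve tree succinctness never seen before. arXiv, 2018; STACS 2020.
- [GJ] P. Gawrychowski, A. Jeż. LZ77 factorisation of trees. FSTTCS 2016.
- [GKRRW] P. Gawrychowski, T. Kociumaka, J. Radoszewski, W. Rytter, T. Waleń. Universal reconstruction of a string. Theor. Comput. Sci., 2020.
- [GLMRS] A. Gascón, M. Lohrey, S. Maneth, C. P. Reh, K. Sieber. Grammar-based compression of unranked trees. arXiv:1802.05490.
- [GNP] T. Gagie, G. Navarro, N. Prezza. Fully functional suffix trees and optimal text searching in BWT-runs bounded space. J. ACM, 2020.
- [HLS] D. Hucke, M. Lohrey, L. Seelbach Benkner. Entropy bounds for grammar-based tree compressors. IEEE Trans. Inf. Theory, 2021.
- [JL] A. Jeż, M. Lohrey. Approximation of smallest linear tree grammar. arXiv:1309.4958.
- [KK] D. Kempa, T. Kociumaka. Resolution of the Burrows–Wheeler transform conjecture. FOCS 2020.
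- [MNSW] J. I. Munro, P. Nicholson, L. Seelbach Benkner, S. Wild. Hypersuccinct trees. ESA 2021.
- [MR] G. Miller, J. Reif. Parallel tree contraction and its application. FOCS 1985.
- [NOP] G. Navarro, C. Ochoa, N. Prezza. On the approximation ratio of ordered parsings. IEEE Trans. Inf. Theory, 2021.
- [NS] G. Navarro, K. Sadakane. Fully functional static and dynamic succinct trees. ACM Trans. Algorithms, 2014.
- [NT] T. Nishimoto, Y. Tabei. Conversion from RLBWT to LZ77. CPM 2019.
- [PP] A. Policriti, N. Prezza. From LZ77 to the run-length encoded Burrows–Wheeler transform, and back. CPM 2017.
- [Pre] N. Prezza. On locating paths in compressed tries. SODA 2021.
- [Rau] G. Rauzy. Échanges d'intervalles et transformations induites. Acta Arith., 1979.
- [SS] J. Storer, T. Szymanski. Data compression via textual substitution. J. ACM, 1982.
- [Sta] J. Stallings. Topology of finite graphs. Invent. Math., 1983.
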